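\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbb S}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{An $h$-principle for Biminimal Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immersion between Riemannian manifolds is biminimal if it is critical for the bienergy under normal variations with fixed energy. We solve the existence problem for these maps on closed manifolds of dimension at least two. Whatever the two metrics, the codimension and the Lagrange multiplier, every immersion is a $C^{1,\gamma}$ limit of smooth biminimal immersions, for all $\gamma<1$. The range of exponents is optimal, since biminimal immersions form a closed, nowhere dense set for the $C^2$ topology. The statement is false for curves. In particular, closed free biminimal immersions exist in Euclidean spaces and can be as close to isometric as we wish, although they are never isometric.
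\end{abstract}
\maketitle

\section{Introduction}

The first question to ask of a geometric variational problem is whether it has solutions in a prescribed topological class. For the energy of maps the answer depends on curvature and topology, and is often negative. One may then turn to the total tension of a map and look for its critical points. If the map is an immersion, it is natural to let it move only in the normal directions. This line of thought led Loubeau and Montaldo~\cite{LM} to the following notion.

\begin{definition}
Let $\phi:(M^m,g)\to(N^n,h)$ be an immersion, with tension field $\tau(\phi)=\trace\nabla d\phi$. Its energy and bienergy are
$$
E(\phi)=\frac12\int_M|d\phi|^2\,v_g,\qquad E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g .
$$
For $\lambda\in\R$, the immersion is {\em $\lambda$-biminimal} if the first variation of $E_2+\lambda E$ vanishes on all vector fields normal to $\phi$. It is {\em free biminimal} if this holds with $\lambda=0$.
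\end{definition}

The gradient of $E_2$ is Jiang's bitension field~\cite{Jiang}
$$
\tau_2(\phi)=\Delta\tau(\phi)+\trace R^N(d\phi,\tau(\phi))d\phi ,
$$
whose zeros are the biharmonic maps. Thus $\phi$ is $\lambda$-biminimal if and only if
\begin{equation}\label{eq:bimin}
[\tau_2(\phi)-\lambda\tau(\phi)]^\perp=0 .
\end{equation}
As in~\cite{LM}, the metric $g$ is given in advance and $\phi$ is not required to be isometric.

\begin{remark}
Earlier work consists mostly of explicit examples and of obstructions in the isometric case. In~\cite{LM}, biminimal curves are lifted through submersions to surfaces in seven of Thurston's eight geometries. Contact three-manifolds are studied in~\cite{Inoguchi}. Maeta~\cite{Maeta} proves that a proper isometric $\lambda$-biminimal immersion into $\R^n$, with $\lambda\ge0$, is minimal; see~\cite{Luo,Maeta2} for non-positively curved targets. These results are modelled on Chen's conjecture that isometric biharmonic immersions into $\R^n$ are minimal, for which proofs have recently been given for hypersurfaces~\cite{FHY,Wang1} and for surfaces~\cite{Wang2}. We know of no general existence theorem for~\eqref{eq:bimin}.
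\end{remark}

We prove that there is no obstruction to existence beyond that of finding an immersion.

\begin{theorem}\label{thm:main}
Let $(M^m,g)$ be a closed Riemannian manifold with $m\ge2$, let $(N^n,h)$ be any Riemannian manifold with $n>m$, and let $\lambda\in\R$. In the space of smooth immersions of $M$ into $N$, the $\lambda$-biminimal immersions $(M,g)\to(N,h)$ form a set which is:
\begin{itemize}
\item[i)] dense for the $C^{1,\gamma}$ topology, for every $0<\gamma<1$;
\item[ii)] closed and nowhere dense for the $C^2$ topology.
\end{itemize}
\end{theorem}

In the language of~\cite{Gromov}, part i) is a dense $h$-principle. Every regular homotopy class of immersions, and every isotopy class of embeddings, contains a free biminimal representative, with no change of either metric. Nothing of the kind holds for the second-order equation $[\tau(\phi)]^\perp=0$, which has no closed solution in $\R^n$ by the maximum principle. The immersions we construct are not isometric in general, and the theorem does not bear on the open cases of Chen's conjecture. It does show that Maeta's theorem fails as soon as any metric distortion is allowed (Corollary~\ref{cor:nash}).

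The proof of i) has two steps. We first show that a rapidly oscillating reparametrisation, with a smaller normal correction, adds a second-order term to Equation~\eqref{eq:bimin}. The coefficient of this term can be any positive definite tensor, so we may regard it as a new unknown. We then take this tensor very large, so that the equation carries short normal waves. Their second fundamental form lets the tensor act in all normal directions, whatever the codimension.

The use of successive corrugations and of a decomposition into rank-one tensors comes from Nash~\cite{Nash}. The two-scale expansion is that of homogenisation theory~\cite{BLP}, where oscillating drifts are known to create lower-order terms (see~\cite{BG} and the work of Tartar discussed there). In contrast with Nash's iteration, we use finitely many corrugations and conclude by a fixed point argument, so the solutions are smooth.

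\medskip
\noindent{\it Notation}.
Manifolds and metrics are smooth and, except in Proposition~\ref{prop:curves}, $M$ and $N$ are as in Theorem~\ref{thm:main}. We set $R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$, and $\Delta=\trace\nabla^2$ on sections of any bundle. To measure maps and sections along them, we embed $N$ in a Euclidean space $\R^Q$. All maps take their values in a fixed compact subset of $N$. We fix $\alpha,\gamma\in(0,1)$ and, for $0<\varepsilon\le1$, use the scaled H\"older norms
$$
|f|_k=\sum_{j\le k}\varepsilon^j\sup|\nabla^jf|+\varepsilon^{k+\alpha}[\nabla^kf]_\alpha .
$$
We write $f=O(\varepsilon^s)$ for $|f|_0\le C\varepsilon^s$. Such estimates can be multiplied, and $f=O(\varepsilon)$ implies $\|f\|_{C^{0,\alpha}}\le C\varepsilon^{1-\alpha}$.

\section{Biminimal curves and limits of biminimal immersions}

We begin with the two limitations of the density theorem. The first is the dimension of the domain.

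\begin{proposition}\label{prop:curves}
A $\lambda$-biminimal curve in $\R^n$, with any regular parametrisation, lies in an affine subspace of dimension at most three. Hence Theorem~\ref{thm:main}~i) fails for $m=1$ and $N=\R^4$.
\end{proposition}

\begin{proof}
By~\eqref{eq:bimin}, the velocity $v$ satisfies $v'''-\lambda v'=wv$ for a smooth function $w$. By uniqueness for this linear equation, a vector orthogonal to $v$, $v'$ and $v''$ at one point is orthogonal to $v$ everywhere. The property of lying in an affine three-space passes to uniform limits.
\end{proof}

The second is the topology.

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
Write $\tau(\phi)=H+d\phi(T)$ with $H$ normal, and put $\Theta=\nabla d\phi(\cdot,T)$. The product rule gives
$$
\Delta(d\phi(T))=2\Div\Theta-(\Delta d\phi)(T)+d\phi(\Delta T).
$$
Let $\equiv$ denote equality up to smooth functions of the $2$-jet of $\phi$. By the Weitzenb\"ock formula, $(\Delta d\phi)(T)\equiv\nabla_T\tau(\phi)$. Moreover,
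$$
[\nabla_T\tau(\phi)]^\perp\equiv\nabla^\perp_TH,\qquad
[\Delta H]^\perp\equiv\Delta^\perp H,\qquad
[\Div\Theta]^\perp\equiv\Div^\perp\Theta^\perp .
$$
Therefore
$$
[\tau_2(\phi)-\lambda\tau(\phi)]^\perp=\Delta^\perp H-\nabla_T^\perp H+2\Div^\perp\Theta^\perp+\Psi ,
$$
where $H$, $T$, $\Theta$ and $\Psi$ depend only on the $2$-jet of $\phi$. So~\eqref{eq:bimin} means that, for all normal fields $V$,
\begin{equation}\label{eq:weak}
\int_M\big(\langle\nabla^\perp H+2\Theta^\perp,\nabla^\perp V\rangle+\langle\nabla_T^\perp H-\Psi,V\rangle\big)\,v_g=0 .
\end{equation}

Let $\phi_k$ be $\lambda$-biminimal and converge in $C^2$ to a smooth immersion $\phi$. Taking $V=H_k$ in~\eqref{eq:weak} bounds $\nabla^\perp H_k$ in $L^2$. Thus $H_k\to H$ uniformly and weakly in $W^{1,2}(M,\R^Q)$. A smooth normal field along $\phi$ is the $C^1$ limit of its projections onto the normal bundles of the $\phi_k$. Hence~\eqref{eq:weak} passes to the limit, and $\phi$ is $\lambda$-biminimal.

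Finally, let $y$ be normal coordinates at a point of $M$ and $V$ a normal field which is non-zero there and supported nearby. Deforming $\phi$ in the direction $|y|^4V$ preserves its $3$-jet at that point and changes $[\tau_2(\phi)]^\perp$. So the set of solutions has empty interior.
\end{proof}

\section{Biminimal immersions via oscillating reparametrisations}

For a vector field $W$ and a symmetric contravariant $2$-tensor $a$ on $M$, put
$$
F(\phi;a,W)=\tau_2(\phi)-a\cdot\nabla d\phi-d\phi(W),\qquad a\cdot\nabla d\phi=a^{ij}\nabla d\phi(\partial_i,\partial_j).
$$
An immersion is $\lambda$-biminimal exactly when $F(\phi;\lambda g^{-1},W)=0$ for some $W$. In this section we show how to pass from other values of $a$ to $\lambda g^{-1}$.

If $U$ is a small section along $\phi$, we write $\phi_U=\exp_\phi U$, and $P$ for the parallel transport from $\phi$ to $\phi_U$ along the geodesics $s\mapsto\exp_\phi(sU)$.

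\begin{lemma}\label{lem:exp}
We have
$$
P^{-1}d\phi_U=d\phi+\nabla U+A_U(d\phi,\nabla U),\qquad
P^{-1}\nabla^{\phi_U}P=\nabla+\Omega_U(d\phi,\nabla U).
$$
Here $A_U$ and $\Omega_U$ are linear in the pair $(d\phi,\nabla U)$ and depend smoothly on $U\in TN$. Along the zero section, $A_U$ vanishes to second order and $\Omega_U$ to first order.
\end{lemma}

\begin{proof}
For $e\in TM$, the vector $d\phi_U(e)$ is the value at $s=1$ of the Jacobi field $J$ with $J(0)=d\phi(e)$ and $J'(0)=\nabla_eU$. In a parallel frame, the coefficient of the Jacobi equation vanishes to second order at $U=0$. This gives the first formula. Up to sign, the difference of the two connections is the integral of $R^N(\partial_s,J)$ along the geodesic, read in the same frame. This gives the second.
\end{proof}

\begin{proposition}\label{prop:corr}
Let $\theta$ be a smooth function on an open set $\mathcal O\subset M$, with $\xi=\grad\theta$ of unit length. Let $\rho\in C_c^\infty(\mathcal O)$ and $X=\rho\,\xi$, and let $a$ and $W$ be smooth. For small $\varepsilon$, there exist a smooth vector field $W_\varepsilon$ and, for each $\phi\in C^{4,\alpha}(M,N)$, a $C^{4,\alpha}$ section $U$ along $\phi$ such that
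\begin{gather}
\nabla^jU=O(\varepsilon^{2-j}),\qquad 0\le j\le4,\label{eq:size}\\
P^{-1}F\big(\phi_U;a+\tfrac32X\otimes X,W_\varepsilon\big)=F(\phi;a,W)+O(\varepsilon).\label{eq:corr}
\end{gather}
The estimates are uniform when $\phi$ ranges over a bounded set of $C^{4,\alpha}$ and $(\rho,a,W)$ over a smooth family with compact parameter set, the supports of $\rho$ staying in a compact subset of $\mathcal O$. For fixed $\varepsilon$, the map $\phi_U$ and the field $W_\varepsilon$ depend continuously on $\phi$ and the parameters, for the $C^4$ topology.
\end{proposition}

\begin{proof}
{\it Step 1: the non-linear terms.}
Let $U$ be any section satisfying~\eqref{eq:size}. In Lemma~\ref{lem:exp}, the $A$-term is $O(\varepsilon^4)$, the $\Omega$-term is $O(\varepsilon^2)$, and each of their first three derivatives costs at most a factor $\varepsilon^{-1}$. Hence
\begin{equation}\label{eq:low}
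P^{-1}d\phi_U=d\phi+\nabla U+O(\varepsilon^4),\qquad
P^{-1}\nabla d\phi_U=\nabla d\phi+\nabla^2U+O(\varepsilon^2).
\end{equation}
More precisely, $P^{-1}\tau(\phi_U)=\tau(\phi)+\Delta U+K_0U+e$, where the endomorphism $K_0$ is a smooth function of the $1$-jet of $\phi$, and $\nabla^je=O(\varepsilon^{3-j})$ for $j\le2$. This section is $O(1)$ and its derivative is $O(\varepsilon^{-1})$. So $\Omega$ contributes only $O(\varepsilon)$ to its Laplacian. Adding the curvature term of $\tau_2$, we obtain
\begin{equation}\label{eq:high}
P^{-1}\tau_2(\phi_U)=\tau_2(\phi)+\Delta^2U+K\Delta U+O(\varepsilon),
\end{equation}
where $K=K_0+\trace R^N(d\phi,\cdot)d\phi$.

\smallskip
{\it Step 2: the choice of $U$.}
Put $t=\theta/\varepsilon$, $D=2\nabla_\xi+\Delta\theta$ and $a'=a+\frac32X\otimes X$. Define
\begin{gather*}
Z=d\phi(X),\qquad Y=-4\nabla d\phi(\xi,X),\qquad V_2=\tfrac32\nabla d\phi(X,X),\\
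V_1=-(D^2+2\Delta)Z-2DY-KZ+a'(d\theta,d\theta)Z .
\end{gather*}
These sections are bounded in $C^{k,\alpha}$, with $k=3$ for $Z$, $k=2$ for $Y$, and $k=1$ for $V_1$ and $V_2$.

To avoid a loss of derivatives we smooth them. We mollify each one, as a map into $\R^Q$, at scale $\varepsilon$, using charts and a compactly supported kernel whose moments of orders one to three vanish. We then project the result onto $T_\phi N$. If $S$ is one of the four sections, this gives a $C^{4,\alpha}$ section $\tilde S$, supported in $\mathcal O$, and the usual estimates for mollifiers read
\begin{equation}\label{eq:moll}
\begin{aligned}
\nabla^j(\tilde S-S)&=O(\varepsilon^{k-j})&&(j\le k),\\
\nabla^j\tilde S&=O(\varepsilon^{k-j})&&(k\le j\le4).
\end{aligned}
\end{equation}
Set
$$
U=\varepsilon^2\cos t\,\tilde Z+\varepsilon^3\sin t\,\tilde Y-\varepsilon^4\big(\cos t\,\tilde V_1+\tfrac1{16}\cos2t\,\tilde V_2\big).
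$$
Then~\eqref{eq:size} holds. On a product $f(t)\tilde S$, the Laplacian acts as $\varepsilon^{-2}\partial_t^2+\varepsilon^{-1}\partial_tD+\Delta$, where $\partial_t$ acts on $f$ and the other operators on $\tilde S$. Its square is
$$
\varepsilon^{-4}\partial_t^4+2\varepsilon^{-3}\partial_t^3D+\varepsilon^{-2}\partial_t^2(D^2+2\Delta)+\varepsilon^{-1}\partial_t(D\Delta+\Delta D)+\Delta^2 .
$$
The choice of $Y$ gives $2DZ+Y=2d\phi(DX)$. Using~\eqref{eq:moll}, we find
\begin{align*}
\nabla U&=-\varepsilon\sin t\,d\theta\otimes Z+\varepsilon^2\cos t\,(\nabla Z+d\theta\otimes Y)+O(\varepsilon^3),\\
\nabla^2U&=-\cos t\,d\theta\otimes d\theta\otimes Z+O(\varepsilon),\\
\Delta^2U&=\varepsilon^{-2}\cos t\,Z+2\varepsilon^{-1}\sin t\,d\phi(DX)\\
&\qquad-\cos t\,\big((D^2+2\Delta)Z+2DY+V_1\big)-\cos2t\,V_2+O(\varepsilon).
\end{align*}
By~\eqref{eq:low}, \eqref{eq:high} and the definition of $V_1$, it follows that
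\begin{multline}\label{eq:first}
P^{-1}\big(\tau_2(\phi_U)-a'\cdot\nabla d\phi_U\big)=\varepsilon^{-2}\cos t\,Z+2\varepsilon^{-1}\sin t\,d\phi(DX)\\
+\tau_2(\phi)-a'\cdot\nabla d\phi-\cos2t\,V_2+O(\varepsilon).
\end{multline}

\smallskip
{\it Step 3: the choice of $W_\varepsilon$.}
Let $W_\varepsilon=\varepsilon^{-2}\cos t\,X+\varepsilon^{-1}W_1+W_2+W$, where
$$
W_1=2\sin t\,DX+\rho\sin t\cos t\,X,\qquad W_2=\sin t\,d\theta(W_1)X-\cos^2t\,\nabla_XX .
$$
This field is smooth and does not depend on $\phi$. We have $d\theta(X)=\rho$ and
$$
\nabla_XZ+\rho Y=d\phi(\nabla_XX)-3\nabla d\phi(X,X).
$$
So~\eqref{eq:low} and the expansion of $\nabla U$ give
\begin{multline}\label{eq:second}
P^{-1}d\phi_U(W_\varepsilon)=\varepsilon^{-2}\cos t\,Z+2\varepsilon^{-1}\sin t\,d\phi(DX)\\
+d\phi(W)-3\cos^2t\,\nabla d\phi(X,X)+O(\varepsilon).
\end{multline}
Now $3\cos^2t\,\nabla d\phi(X,X)=V_2+\cos2t\,V_2$, and $a'\cdot\nabla d\phi=a\cdot\nabla d\phi+V_2$. Subtracting~\eqref{eq:second} from~\eqref{eq:first} therefore yields~\eqref{eq:corr}. Uniformity and continuity follow from the formulas for $U$ and $W_\varepsilon$.
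\end{proof}

To remove the error in~\eqref{eq:corr}, we need a solution which persists under perturbations.

\begin{definition}
A smooth triple $(\phi,a,W)$, where $\phi$ is an immersion and $F(\phi;a,W)=0$, is a {\em regular solution} if the map
$$
G(U,b,w)=P^{-1}F(\phi_U;a+b,W+w),
$$
defined near the origin of $C^{4,\alpha}\times C^{0,\alpha}\times C^{0,\alpha}$ with values in $C^{0,\alpha}(\phi^{-1}TN)$, has surjective derivative at the origin.
\end{definition}

\begin{theorem}\label{thm:reduction}
Let $(\phi,a,W)$ be a regular solution such that $\lambda g^{-1}-a$ is positive definite. Then $\phi$ is a $C^{1,\gamma}$ limit of smooth $\lambda$-biminimal immersions.
\end{theorem}

\begin{proof}
The derivative of $G$ at the origin is
$$
\mathcal L(U,b,w)=\mathcal L_0U-b\cdot\nabla d\phi-d\phi(w),
$$
where $\mathcal L_0$ has smooth coefficients and principal part $\Delta^2$. The range of $\mathcal L_0$ is the $L^2$-orthogonal of a finite-dimensional space of smooth sections. By regularity and uniform approximation, no non-zero element of this space is orthogonal to $b\cdot\nabla d\phi+d\phi(w)$ for all smooth $(b,w)$. So $\mathcal L$ remains onto when $(b,w)$ is restricted to a suitable finite-dimensional space $B$ of smooth pairs.

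We make this restriction. Then $\mathcal L$ has finite-dimensional kernel, and we denote by $\mathcal R$ its right inverse with values in the $L^2$-orthogonal of that kernel. By the Arzel\`a--Ascoli theorem and the uniqueness of $\mathcal Rf$, the map $\mathcal R$ is continuous from $C^0$ to $C^4\times B$ on bounded subsets of $C^{0,\alpha}$. Since $G$ is differentiable, for all small $r>0$,
\begin{equation}\label{eq:ball}
\|G(\mathcal Rf)-f\|_{C^{0,\alpha}}\le r/2\qquad\text{on }\ \mathcal B_r=\{\|f\|_{C^{0,\alpha}}\le r\}.
\end{equation}

Next, for $(b,w)$ near the origin of $B$, we can write
$$
\lambda g^{-1}-a-b=\frac32\sum_{j=1}^JX_j\otimes X_j,\qquad X_j=\rho_j\grad\theta_j .
$$
Here the $\theta_j$ are fixed local functions with unit gradient, and the $\rho_j$ depend smoothly on the point and on $b$, with supports in fixed compact subsets of the domains of the $\theta_j$. Indeed, positive definite tensors at a point form a single orbit of the linear group. So each of them has positive coordinates in some basis made of squares of unit vectors. We extend these vectors as gradients of signed distances to hypersurfaces. The coordinates stay positive nearby, and we patch with a finite partition of unity of the form $\sum\chi^2=1$.

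Let $f\in\mathcal B_r$ and $(U,b,w)=\mathcal Rf$. Starting from $(\phi_U,a+b,W+w)$, apply Proposition~\ref{prop:corr} successively to $X_1,\dots,X_J$, with parameters $\varepsilon_1,\dots,\varepsilon_J$ independent of $f$. We reach a triple $(\phi_f,\lambda g^{-1},W_f)$ with $W_f$ smooth. Let $\tilde G(f)$ be the section $F(\phi_f;\lambda g^{-1},W_f)$, brought back to $\phi^{-1}TN$ by the successive parallel transports.

Once $\varepsilon_1,\dots,\varepsilon_{j-1}$ are fixed, the maps entering the $j$-th step form a bounded set of $C^{4,\alpha}$, and the earlier transports are uniformly bounded on $C^{0,\alpha}$. We can therefore choose the $\varepsilon_j$, one after the other, so that for all $f\in\mathcal B_r$,
$$
\|\tilde G(f)-G(\mathcal Rf)\|_{C^{0,\alpha}}\le r/2,\qquad\|\phi_f-\phi_U\|_{C^{1,\gamma}}\le r .
$$
The second inequality uses~\eqref{eq:size}, by which the $j$-th step moves the map by at most $C\varepsilon_j^{1-\gamma}$ in $C^{1,\gamma}$.

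By~\eqref{eq:ball}, the map $f\mapsto f-\tilde G(f)$ sends $\mathcal B_r$ into itself. It is continuous for the $C^0$ topology, in which $\mathcal B_r$ is compact and convex. Schauder's fixed point theorem gives $f$ with $\tilde G(f)=0$, that is
$$
\tau_2(\phi_f)-\lambda\tau(\phi_f)=d\phi_f(W_f).
$$
As $W_f$ is smooth, this is a semilinear elliptic system with smooth coefficients, so $\phi_f$ is smooth. It lies within $Cr$ of $\phi$ in $C^{1,\gamma}$. For small $r$ it is thus an immersion, and it is $\lambda$-biminimal.
\end{proof}

\section{Regular solutions via normal waves}

It remains to find regular solutions near a given immersion. We take $a$ close to $-\varepsilon^{-2}g^{-1}$. At scale $\varepsilon$, normal displacements are then governed by $\Delta^2+\Delta$. Its symbol $\sigma(\omega)=|\omega|^4-|\omega|^2$ vanishes on
$$
\Sigma=\s^{m-1}\cup\{0\}\subset\R^m .
$$
The frequencies in $\Sigma$ will be reached by varying $a$ against a background of plane waves. Put $p=n-m$.

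\begin{definition}
Let $(k_j)_{j\in I}$ be a finite family of unit vectors of $\R^m$, and let $\omega\in\Sigma$. An index $j$ is {\em non-resonant at $\omega$} if $k_j\notin\{\omega,-\omega\}$ and, for both signs,
$$
\omega-k_j\pm k_l\notin\Sigma\qquad\text{for all }l\ne j\text{ such that }k_l\notin\{\omega,-\omega\}.
$$
Otherwise it is {\em resonant}. A family $(k_j,c_j)_{j\in I}$, with $c_j\in\R^p$, is {\em admissible} if, for every $\omega\in\Sigma$, the vectors $c_j$ with $j$ non-resonant at $\omega$ span $\R^p$.
\end{definition}

\begin{lemma}\label{lem:flat}
Let $(k_j,c_j)$ be admissible. There is a constant $C$ with the following property. For every family $(k_j',c_j')$ close enough to $(k_j,c_j)$, and all affine functions $\vartheta_j$ on $\R^m$ with gradients $k_j'$, the operator
$$
L(v,b)=\Delta^2v+\Delta v+\sum_l b(k_l',k_l')\cos\vartheta_l\;c_l' ,
$$
from $C^{4,\alpha}\times C^{0,\alpha}$ to $C^{0,\alpha}(\R^m,\R^p)$, has a right inverse of norm at most $C$. The tensor $b$ produced by this inverse is always smooth.
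\end{lemma}

\begin{proof}
Since $L$ is real, we may work with complex functions and take real parts at the end. We write $\psi^\sharp$ for the Fourier multiplier with symbol $\psi$.

Fix $\omega\in\Sigma$, and choose non-resonant indices $j$ for which the $c_j$ form a basis of $\R^p$. For each of them, choose a symmetric tensor $Q_j$ with $Q_j(k_j,k_j)=2$ and $Q_j(\omega,\omega)=0$. Let $\psi$ be smooth and supported in a small ball around $\omega$. Given $f=\sum f_jc_j$, put
$$
b=\sum_je^{-i\vartheta_j}(\psi^\sharp f_j)\,Q_j .
$$
This tensor is smooth, and
$$
L(0,b)=\frac12\sum_{j,l,\pm}Q_j(k_l',k_l')\,e^{i(\pm\vartheta_l-\vartheta_j)}(\psi^\sharp f_j)\,c_l' .
$$
Call an operator small if its norm tends to zero with the distance between the two families, uniformly in the $\vartheta_j$. The sum contains three kinds of terms.
\begin{itemize}
\item[i)] Those with $(l,\pm)=(j,+)$ add up to $\psi^\sharp f$, up to a small operator.
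\item[ii)] Those with $k_l\in\{\omega,-\omega\}$ are small, because $Q_j(k_l,k_l)=0$.
\item[iii)] For all the others, $\omega-k_j\pm k_l\notin\Sigma$. If $l\neq j$, this is the non-resonance of $j$. If $(l,\pm)=(j,-)$, it holds because $|\omega-2k_j|>1$ when $k_j\ne\omega$.
\end{itemize}
If the ball is small and the families are close, the terms in iii) have their Fourier transforms supported in a fixed compact set disjoint from $\Sigma$. Let $\chi\in C_c^\infty(\R^m\setminus\Sigma)$ equal one near this set, and let $v$ be the image of their sum under $-(\chi/\sigma)^\sharp$. Then $f\mapsto(v,b)$ is uniformly bounded, and $L(v,b)=\psi^\sharp f$ up to a small operator.

Cover $\Sigma$ by finitely many such balls, and write $1=\psi_\infty+\sum\psi_i$, with the $\psi_i$ supported in them and $\psi_\infty$ vanishing near $\Sigma$. The symbol $\psi_\infty/\sigma$ is of order $-4$, so its multiplier maps $C^{0,\alpha}$ to $C^{4,\alpha}$ (see~\cite[Chapter~VI]{Stein}). It solves $L(v,0)=\psi_\infty^\sharp f$. Adding up, we obtain a uniformly bounded operator $\mathcal R'$ with $\|L\mathcal R'-1\|\le\frac12$. The required inverse is $\mathcal R'(L\mathcal R')^{-1}$.
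\end{proof}

Admissible families can be arranged over the whole of $M$. This is the only place where $m\ge2$ is used.

\begin{lemma}\label{lem:generic}
Let $\nu$ be a Euclidean vector bundle of rank $p$ over $M$. There are finitely many open sets $\mathcal O_j$, smooth functions $\theta_j$ on $\mathcal O_j$ with unit gradient, and smooth sections $c_j$ of $\nu$ with compact support in $\mathcal O_j$, such that for every $y\in M$ the family
$$
(\grad\theta_j(y),c_j(y)),\qquad j\in I(y)=\{j:y\in\supp c_j\},
$$
is admissible.
\end{lemma}

\begin{proof}
For a finite set $I$, let $\mathcal Z_I\subset(\s^{m-1})^I$ be the set of families having at least $4m$ resonant indices at some $\omega\in\Sigma$. It is semialgebraic, and we claim that its codimension is at least $m+1$.

Fix $\omega$ and $4m$ resonant indices. For each such $j$, either $k_j\in\{\omega,-\omega\}$, or there is an index $l=l(j)\ne j$ with $k_l\notin\{\omega,-\omega\}$ and $k_j\in(\omega\pm k_l)-\Sigma$. In the second case $\omega\pm k_l\ne0$. In both cases, therefore, $k_j$ is confined to a subset of $\s^{m-1}$ of dimension at most $m-2$, determined by $\omega$ and, in the second case, by $k_{l(j)}$.

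The cycles of the partially defined map $j\mapsto l(j)$ are disjoint and have length at least two. Discarding one index from each leaves a set $\Gamma$ of at least $2m$ resonant indices which contains no cycle. Order $I$ so that every $j\in\Gamma$ comes after $l(j)$, when the latter is defined. Choosing the vectors in this order, we lose at least one dimension for each element of $\Gamma$. There are finitely many combinatorial choices, and $\dim\Sigma=m-1$. So the codimension of $\mathcal Z_I$ is at least $2m-(m-1)$, as claimed.

Now cover $M$ by finitely many small balls, each carrying orthonormal frames of $TM$ and $\nu$. Choose a cut-off function $\chi$ in each ball, so that these functions have no common zero. For each ball and each member $e$ of its frame of $\nu$, introduce $4m$ indices $j$, with $\mathcal O_j$ equal to this ball and $c_j=\chi e$. Let $\theta_j$ be the distance to a point $z_j$. We let $z_j$ range over an open set disjoint from $\overline{\mathcal O_j}$ and within the injectivity radius of all points of $\mathcal O_j$.

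For $y\in\mathcal O_j$, the map $z_j\mapsto\grad\theta_j(y)$ is a submersion to the unit sphere. So, for each set of indices $I$, the pairs $(y,z)$ with $y\in\bigcap_{j\in I}\mathcal O_j$ and $(\grad\theta_j(y))_{j\in I}\in\mathcal Z_I$ form a finite union of submanifolds of codimension at least $m+1$. Their projection to the space of the $z=(z_j)$ has measure zero. Choose $z$ outside all these projections.

Then, at every $y$ and $\omega$, fewer than $4m$ indices of $I(y)$ are resonant. Take a ball with $\chi(y)\ne0$. For each $e$ in its frame, one of the $4m$ copies of $\chi e$ is non-resonant. These copies span $\nu_y$.
\end{proof}

We give $\nu$ a metric connection and keep the data of Lemma~\ref{lem:generic}.

\begin{lemma}\label{lem:patch}
For small $\varepsilon$, the operator
$$
L_\varepsilon(v,b)=\varepsilon^4\Delta^2v+\varepsilon^2\Delta v+\sum_jb(d\theta_j,d\theta_j)\cos(\theta_j/\varepsilon)\,c_j
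$$
has a linear right inverse $f\mapsto(v,b)$ on $C^{0,\alpha}(\nu)$, with $b$ smooth and $|v|_4+|b|_0\le C|f|_0$. The constant $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $r=\varepsilon^{2/3}$, and let $\{y_i\}$ be a maximal $r$-separated subset of $M$. Take a partition of unity $\chi_i$ subordinate to the balls $B(y_i,2r)$, and cut-off functions $\hat\chi_i$ equal to one on these balls and supported in $B(y_i,3r)$. We can assume that their derivatives of order $k$ are at most $C_kr^{-k}$. The balls have bounded overlap.

On $B(y_i,3r)$, use normal coordinates divided by $\varepsilon$ and a radially parallel frame of $\nu$. Let $L_i$ be the operator of Lemma~\ref{lem:flat} with $c_j'=c_j(y_i)$, and with $\vartheta_j$ the affine part of $\theta_j/\varepsilon$ at $y_i$. On this ball, the coefficients of $L_\varepsilon$ and $L_i$ differ in $C^{0,\alpha}$ by at most $Cr^2/\varepsilon=C\varepsilon^{1/3}$.

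Near any $y\in M$, only the indices of $I(y)$ occur, and their data are close to those at $y$. By Lemma~\ref{lem:flat} and the compactness of $M$, the $L_i$ have uniformly bounded right inverses $\mathcal R_i$. Put
$$
\mathcal R'f=\sum_i\hat\chi_i\,\mathcal R_i(\chi_if).
$$
The commutator of $L_i$ and $\hat\chi_i$ has norm at most $C\varepsilon/r=C\varepsilon^{1/3}$. Hence $|L_\varepsilon\mathcal R'f-f|_0\le C\varepsilon^{1/3}|f|_0$, and $\mathcal R'(L_\varepsilon\mathcal R')^{-1}$ has the stated properties.
\end{proof}

\begin{theorem}\label{thm:waves}
Let $\phi_0:M\to N$ be a smooth immersion. For all small $\varepsilon$ there is a regular solution $(\phi_\varepsilon,a_\varepsilon,W_\varepsilon)$ such that, as $\varepsilon\to0$, we have $\phi_\varepsilon\to\phi_0$ in $C^{1,\gamma}$ and $\varepsilon^2a_\varepsilon\to-g^{-1}$ uniformly.
\end{theorem}

\begin{proof}
Let $\nu$ be the normal bundle of $\phi_0$. Fix $\beta\in(\gamma,1)$, and put $\delta=\varepsilon^\beta$ and $\mu=\varepsilon/\delta$. Both tend to zero with $\varepsilon$. For a section $u$ of $\nu$ and a tensor $b$, with $|u|_4+|b|_0$ bounded, set
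$$
U=\varepsilon\delta u,\qquad\phi=\exp_{\phi_0}U,\qquad a=\varepsilon^{-2}(b-g^{-1}).
$$
Since $\|U\|_{C^{1,\gamma}}\le C\varepsilon^{\beta-\gamma}$, the map $\phi$ is an immersion which tends to $\phi_0$ in $C^{1,\gamma}$. Let $\pi$ be the projection of $\phi_0^{-1}TN$ onto $\nu$ along $P^{-1}d\phi(TM)$, and define
$$
\mathcal N(u,b)=\varepsilon^3\delta^{-1}\,\pi P^{-1}\big(\tau_2(\phi)-a\cdot\nabla d\phi\big).
$$
Then $\mathcal N(u,b)=0$ if and only if $F(\phi;a,W)=0$ for some $W$. We claim that
\begin{equation}\label{eq:N}
\mathcal N(u,b)=\varepsilon^4\Delta^2u+\varepsilon^2\Delta u-b\cdot\varepsilon^2\nabla^2u+\mathcal E(u,b),
\end{equation}
where $\mathcal E$ and its Fr\'echet derivative are at most $C(\delta+\mu)$ on bounded sets, for the scaled norms.

To see this, work in a chart, with a frame of $\phi_0^{-1}TN$ adapted to $\nu$. By Lemma~\ref{lem:exp}, $P^{-1}\tau_2(\phi)$ and $P^{-1}\nabla d\phi$ are polynomials in the derivatives of $U$, with coefficients smooth in the point and in $U$. Each monomial has total order of differentiation $d\le4$ in the first case, and $d\le2$ in the second. Expressed through the variables $\varepsilon^j\partial^ju$, a monomial with $q$ factors acquires the coefficient $\delta^q\varepsilon^{q-d}$. Its coefficient in $\mathcal N$ is thus $\delta^{q-1}\varepsilon^{3+q-d}$ in the first case, and $\delta^{q-1}\varepsilon^{1+q-d}$ in the second.

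This coefficient equals one when $q=1$ and $d$ is maximal. In all other cases it is a non-constant monomial in $\delta$ and $\mu$. Also, $\pi$ is a smooth function of the point, of $U=\delta^2\mu u$ and of $\partial U=\delta\,\varepsilon\partial u$. So $\mathcal E$ is a smooth function of the point, of $\delta$, $\mu$, $b$ and of the $\varepsilon^j\partial^ju$, and it vanishes when $\delta=\mu=0$. This proves the claim.

Now take
$$
u_0=\sum_j\cos(\theta_j/\varepsilon)\,c_j .
$$
The norm $|u_0|_4$ is bounded. Since $|d\theta_j|=1$,
$$
\varepsilon^4\Delta^2u_0+\varepsilon^2\Delta u_0=O(\varepsilon),\qquad
\varepsilon^2\nabla^2u_0=-\sum_j\cos(\theta_j/\varepsilon)\,d\theta_j\otimes d\theta_j\otimes c_j+O(\varepsilon).
$$
Thus~\eqref{eq:N} becomes
$$
\mathcal N(u_0+v,b)=L_\varepsilon(v,b)-b\cdot\varepsilon^2\nabla^2v+\mathcal E'(v,b),
$$
where $\mathcal E'$ obeys the same bounds as $\mathcal E$. Look for $(v,b)$ in the range of the right inverse of Lemma~\ref{lem:patch}. The contraction principle gives a zero of $\mathcal N$ with $b$ smooth and $|v|_4+|b|_0\le C(\delta+\mu)$. At this zero, the derivative of $\mathcal N$ is within $C(\delta+\mu)$ of $L_\varepsilon$, so it is onto.

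For this $b$, the equation $\mathcal N(u,b)=0$ is a smooth quasilinear elliptic system for $u\in C^{4,\alpha}$. Hence $u$ is smooth, and so are $\phi$ and the field $W$ defined by $F(\phi;a,W)=0$.

It remains to check regularity. With this $W$ kept fixed, we have $\mathcal N=\varepsilon^3\delta^{-1}\pi P^{-1}F$ identically in $(u,b)$. As $F$ vanishes at our solution, the surjectivity of the derivative of $\mathcal N$ shows that the derivative of $G$ is onto modulo tangent fields. These are supplied by the term $d\phi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
For small $\varepsilon$, the regular solution of Theorem~\ref{thm:waves} has $\lambda g^{-1}-a_\varepsilon$ positive definite. By Theorem~\ref{thm:reduction}, $\phi_\varepsilon$ lies in the $C^{1,\gamma}$ closure of the smooth $\lambda$-biminimal immersions. So does its limit $\phi_0$.
\end{proof}

\section{Examples of closed biminimal immersions}

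\subsection{Biminimal immersions of prescribed topological type}

\begin{corollary}
For every $\lambda$, each regular homotopy class of immersions $M\to N$, and each isotopy class of embeddings, contains infinitely many non-harmonic $\lambda$-biminimal immersions $(M,g)\to(N,h)$. If $N$ has non-positive sectional curvature, they are not biharmonic.
\end{corollary}

\begin{proof}
These classes are open for the $C^1$ topology and contain non-harmonic maps. Non-harmonicity is also an open condition, since the weak form of $\tau(\phi)=0$ passes to $C^1$ limits. So Theorem~\ref{thm:main} applies. The last assertion is Jiang's theorem~\cite{Jiang} that a biharmonic map from a closed manifold to a non-positively curved one is harmonic.
\end{proof}

For instance, every closed orientable surface, with any metric, has a free biminimal embedding into every Riemannian three-manifold. This covers all eight of Thurston's geometries, including $\mathrm{Sol}$, to which the submersion method of~\cite{LM} does not apply.

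\subsection{Almost isometric biminimal immersions into $\R^n$}

\begin{corollary}\label{cor:nash}
Suppose that $M$ immerses (respectively, embeds) in $\R^n$, for example that $n=2m$. Then, for every $\lambda\in\R$ and $\eta>0$, there is a smooth $\lambda$-biminimal immersion (respectively, embedding) $\phi$ of $(M,g)$ into a ball of radius $\eta$ of $\R^n$ such that
$$
(1-\eta)\,g\le\langle d\phi,d\phi\rangle\le(1+\eta)\,g .
$$
\end{corollary}

\begin{proof}
By the Nash--Kuiper theorem~\cite{Kuiper,Nash}, $(M,g)$ has a $C^1$ isometric immersion (respectively, embedding) into the open ball. Approximate it in $C^1$ by a smooth one and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For $\lambda\ge0$ the distortion cannot be removed. By~\cite{Maeta}, an isometric example would be a closed minimal submanifold of $\R^n$, and there is none.
\end{remark}

\end{document}
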